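# Counting Statistics of Electron Cascades in Water and Ice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Photoelectrons and Auger electrons damage condensed matter through cascades of impact ionizations. For water and ice the average size of a cascade is known from simulation. Its fluctuations are usually taken to be Gaussian, with a variance proportional to the primary energy $E$. We derive the high-energy statistics of the cascade in Ashley's optical-data model, for a general loss function. While the cascade develops, the variance of the number of ionizations is of order $E^2/\ln E$. We find its time dependence, and that of every higher central moment, in a form common to water and ice. For the completed cascade, the Fano factor is bounded if and only if one coefficient in the mean yield vanishes. Otherwise it grows as $E/\ln^4E$, and the limiting distribution is Landau's. We prove that this second case occurs. The results are asymptotic and do not revise the simulated yields at 500 eV.

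## 1. Introduction

An X-ray photon absorbed in water launches a photoelectron and, a few femtoseconds later, an Auger electron of about 508 eV. Most of the ionization that follows is caused by these two electrons and their descendants. At free-electron lasers the cascades unfold during the pulse and contribute to the damage that limits structural studies [1].

Tîmneanu, Caleman, Hajdu and van der Spoel [2] carried the cascade model of Ziaja *et al.* [3] over from carbon to water. After 100 fs they found on average about 20 secondary electrons in the liquid and about 25 in ice. Later simulations of other materials extended such calculations to keV photoelectrons [4]. A recent transport code finds ice slightly less efficient than the liquid at low energies [5].

The analytic theory of the fluctuations goes back to Fano [6], who obtained a variance two or three times below the Poisson value. Inokuti, Douthat and Rau [7] argued that far above threshold every cumulant is roughly proportional to $E$. This gives a constant Fano factor (variance divided by mean) and a Gaussian distribution. Rigorous limit theorems exist when the law of the energy fractions is the same in every collision [8], which is not true of Coulomb collisions. Time-dependent degradation theory [9] concerns averages.

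Here we go from the average computed in [2] to the statistics of individual cascades. Theorems 1 and 2 give the variance and limit law of the final count, and show that the proportionality of [7] is not in general an asymptotic law. Theorem 3 gives all central moments during the cascade. To our knowledge these three results are new.

Several ingredients are older. Energy-loss and range straggling were analysed by Landau [10] and Lewis [11]. Line broadening by δ-rays acting on a nonproportional response is familiar in scintillators [12]. A stable law of index one also arises in the cutting of random recursive trees [13]. The mean yield serves here only as a tool, and its leading term is a form of Platzman's optical approximation [14].

## 2. Theory

The medium is neutral, homogeneous, isotropic and unbounded. As in [2], holes, phonons, recombination and fields between carriers are left out, and the kinematics is nonrelativistic. Energies are in eV and $x=\ln E$. Estimates refer to $E\to\infty$ with the medium fixed, and $\|\cdot\|$ is the root mean square.

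### Elastic scattering

An elastic collision changes only the direction of an electron. In this medium it has no effect on the number or timing of ionizations.

### Inelastic scattering

We use Ashley's model with exchange [15], on which the yield curves of [2] are based. Let $f(a)\propto a\,\mathrm{Im}[-1/\varepsilon(0,a)]$ be the optical oscillator density, with $\int f=1$. We assume that $f$ has bounded variation and that its support has end points $0<a_0<a_1<\infty$, as for interpolated tabulated data. We also assume that $f$ has some weight above the band gap $G$.

An electron of energy $E$ loses energy in $d\omega$ at the rate $\gamma E^{-1/2}\nu_E(\omega)\,d\omega$. Here $\gamma=\pi n_ee^4\sqrt{2/m_e}$, where $n_e$ is the electron density given by the $f$-sum rule, and

$$
\nu_E(\omega)=\frac1\omega\int_{Q_-}^{E-\omega}f(\omega-Q)\,(1-\sqrt\rho+\rho)\,\frac{dQ}{Q},\qquad
\rho=\frac{Q\omega}{(E-\omega)(E-Q)},
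\tag{1}
$$

with $Q_-=(\sqrt E-\sqrt{E-\omega})^2$. The integral is zero if $Q_->E-\omega$.

In terms of $a=\omega-Q$, the allowed region is $Q\le E-a-Q$, $4Q(E-a-Q)\ge a^2$. It requires $a\le E/2$, so that $a_0\le\omega\le3E/4$. The region grows with $E$, and the exchange factor lies in $[3/4,1]$. Hence, for any fixed $T>2a_0$,

$$
\int\nu_E\ge z_0>0\qquad(E>T).
\tag{2}
$$

Put $A=2a_1$. Let $r(y)=1-\frac{y}{1-y}+\frac{y^2}{(1-y)^2}$ for $y\le\frac12$, and $r(y)=0$ otherwise.

**Lemma 1.** *There is an integrable function $b$, positive for $\omega>a_1$ and equal to $\omega^{-2}+O(\omega^{-3})$ at infinity, such that*

$$
\nu_E(\omega)=x\frac{f(\omega)}\omega+b(\omega)\,r(\omega/E)+\delta_E(\omega),\qquad\int\omega|\delta_E|=O(x/E).
\tag{3}
$$

*For $A<\omega\le E/2$ one has $\nu_E=\omega^{-2}r(\omega/E)\,[1+O(1/\omega)]$. Larger losses fill a strip of width at most $a_1/2$, on which $\nu_E=O(E^{-2})$.*

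*Proof.* Define

$$
\omega b(\omega)=f(\omega)\ln\frac4\omega+\int_0^\omega\frac{f(\omega-Q)-f(\omega)}{Q}\,dQ .
$$

Bounded variation gives $\int|f(\omega-Q)-f(\omega)|\,d\omega\le CQ$, so $b$ is locally integrable. For $\omega>a_1$ we have $\omega b=\int f(a)\,da/(\omega-a)$, which gives the sign and the tail.

For $\omega\le A$, both $r$ and the exchange factor are $1+O(1/E)$, and $\ln(\omega/Q_-)=x+\ln(4/\omega)+O(1/E)$. Add and subtract $f(\omega)$ in (1), with the upper limit replaced by $\omega$. Extending the difference integral down to $Q=0$ costs $O(1/E)$ in $L^1$. This gives (3) on this range.

For $A<\omega\le E/2$, the limits in (1) contain the whole support of $f(\omega-Q)$, and $\sqrt\rho=\omega/(E-\omega)+O(1/E)$. Thus $\delta_E=O(E^{-1}\omega^{-2})$. Finally, $Q\le E-\omega$ implies $\omega\le(E+a_1)/2$, and the bound on the strip is read off from (1). ∎

Integrating (3) gives Bethe's stopping number,

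$$
B(E)=\int\omega\,\nu_E=\beta(x)+O(x/E),\qquad\beta(x)=2x+b_0,
$$

with $b_0$ a constant. We write $\langle F\rangle_E=B(E)^{-1}\int F\nu_E$ for the average of $F(E,\omega)$ per unit energy lost. For example, $\langle\omega^2\rangle_E=O(E/x)$.

## 3. Methods

The cascade starts with one electron of energy $E$ and obeys the following rules.

(1) Electrons above a cutoff $T>2a_0$ collide independently, at the rates of Section 2.

(2a) A loss $\omega\le G$ goes to the lattice.

(2b) A loss $\omega>G$ is an ionization, and releases an electron of energy $\omega-G$.

(3) Electrons at or below $T$ are no longer followed.

Apart from the explicit cutoff, these are the rules of [2]. Let $N(t)$ count the ionizations up to time $t$, and put $N=N(\infty)\le E/G$. Denote the mean and variance of $N$ by $m(E)$ and $V(E)$; both are zero for $E\le T$.

### Sums along the primary track

Let $E=E_0>E_1>\dots>E_{\rm f}$ be the successive energies of the primary electron, and $\omega_j=E_j-E_{j+1}$. A bar denotes conditional expectation given $E_j$, so that $\bar F_j=\langle F\rangle_{E_j}\bar\omega_j$. By (2), $\bar\omega_j\le Cx$.

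**Lemma 2.**

*(a) The sum $\sum_{E_j\le E'}\bar\omega_j$ has mean at most $E'$ and norm at most $\sqrt2E'$.*

*(b) If $\langle F\rangle_E$ is locally bounded and $O(E^\mu x^{-p})$ with $\mu>-1$, then $\|\sum\bar F_j\|=O(E^{\mu+1}x^{-p})$. In particular, $\mathbb E\sum\omega_j^2=O(E^2/x)$.*

*(c) If a function $g$ on $[0,1]$ and its Lipschitz constant are bounded by $L$, then*

$$
\Big\|\sum g(E_j/E)\,\bar\omega_j/E-\int_0^1g\Big\|=O(Lx^{-1/2}).
$$

*Proof.* The mean in (a) is the expected energy lost below $E'$. The square of the sum is at most $2\sum_j\bar\omega_j\sum_{k\ge j}\bar\omega_k$, and the inner sum has conditional mean at most $E'$.

For (b), apply (a) to each shell $2^{-k-1}E<E_j\le2^{-k}E$ and add the results.

In (c), replacing $\bar\omega_j$ by $\omega_j$ adds a martingale of variance $O(L^2/x)$. What remains is a Riemann sum, with error at most $L\sum\omega_j^2/E^2+LT/E$. The sum $\sum\omega_j^2/E^2$ is at most 1 and has mean $O(1/x)$. ∎

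### Mean yield

A loss $\omega$ causes on average $\Phi(\omega)=\mathbf 1_{\omega>G}[1+m(\omega-G)]\le\omega/G$ ionizations. Define

$$
w=\int\frac{f\Phi}{\omega}>0,\qquad\psi=\Phi-w\omega,\qquad J(x)=\int b(\omega)\,r(\omega/E)\,\psi(\omega)\,d\omega .
$$

Put $u=J/\beta$ for large $x$, continue it as a constant below, and set

$$
h(E)=\int_0^E[w+u(\ln E')]\,dE',\qquad D(E,\omega)=\Phi(\omega)-h(E)+h(E-\omega).
$$

If $\xi_j$ counts all ionizations due to collision $j$ of the primary, then exactly

$$
N-h(E)=\sum[\xi_j-\Phi(\omega_j)]+\sum D_j-h(E_{\rm f}).
\tag{4}
$$

Given the primary track, the terms of the first sum are independent and centred.

**Lemma 3.** *There is a constant $\kappa=\kappa(f,G,T)$ such that*

$$
u=\kappa x^{-1/2}+O(x^{-3/2}),\qquad u'=-\tfrac12\kappa x^{-3/2}+O(x^{-5/2}).
$$

*Moreover $\langle D\rangle_E=O(x^{-5/2})$ and $m=h+O(Ex^{-5/2})$. Hence*

$$
m(E)/E=w+\kappa x^{-1/2}+O(x^{-3/2}).
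$$

*Proof.* The signed measure $\lambda=-dr$ on $(0,\frac12]$ has mass 1. It consists of a bounded density and an atom at $\frac12$. From $J=\int\lambda(dy)\int_0^{yE}b\psi$ and Lemma 1 we get, almost everywhere,

$$
J'(x)=\int\lambda(dy)\,\frac{\psi(yE)}{yE}+O(x/E).
\tag{5}
$$

Since $|\psi|\le C\omega$, both $J'$ and $u$ are bounded. Therefore $|D|\le C\omega$ and $u'=(J'-2u)/\beta=O(1/x)$. Since $\int f\psi/\omega=0$, equation (3) gives $\langle\psi\rangle_E=u+O(1/E)$.

Suppose that $u'=O(x^{-p})$. Then $D=\psi-\omega u(x)+O(x^{-p}\omega^2/E)$, so $\langle D\rangle_E=O(x^{-p-1})$. Equation (4) and Lemma 2(b) give $m=h+O(Ex^{-p-1})$. Also,

$$
h(E)/E-w=\int_0^1u(x+\ln z)\,dz=u(x)+O(x^{-p}).
$$

Thus $\psi(E)/E=u+O(x^{-p})$, and (5) gives $J'=u+O(x^{-p})$. We now use the identities

$$
u'=\frac{(J'-u)-u}{\beta},\qquad(\beta^{1/2}u)'=\beta^{-1/2}(J'-u).
\tag{6}
$$

With $p=1$, the second shows that $\beta^{1/2}u$ has a limit, which we call $\sqrt2\,\kappa$. The first then gives $u'=O(x^{-3/2})$. Repeating the argument with $p=3/2$ yields all the claims. ∎

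## 4. Results and Discussion

### Final number of ionizations

**Theorem 1.** *Let $c_0=5\zeta(2)-4\zeta(3)\approx3.416$. Then*

$$
V(E)=\frac{c_0\kappa^2}{16}\,\frac{E^2}{\ln^4E}+o\!\left(\frac{E^2}{\ln^4E}\right).
\tag{7}
$$

*If $\kappa=0$, then $V(E)=O(E)$. Thus the Fano factor is bounded if and only if $\kappa=0$.*

*Proof.* Let $y=\omega/E\ge E^{-1/2}$. By Lemma 3,

$$
D=h(yE)+h((1-y)E)-h(E)+O(\omega x^{-5/2}).
$$

For $z=y$ and $z=1-y$, write

$$
h(zE)-zh(E)=z\int_0^E[u(\ln E'+\ln z)-u(\ln E')]\,dE'.
$$

The range $E'<E^{3/4}$ contributes $O(zE^{3/4}|\ln z|)$. On the rest the arguments $x'$ of $u$ lie in $[x/4,x]$, where $u'(x')=-\frac12\kappa x^{-3/2}+O(x^{-5/2}(1+x-x'))$. With $H(y)=-y\ln y-(1-y)\ln(1-y)$ we obtain

$$
D=\tfrac12\kappa Ex^{-3/2}H(y)+O\big(\omega x^{-5/2}(1+\ln^2y)\big).
\tag{8}
$$

Losses below $\sqrt E$ add only $O(\sqrt E)$ to $\int D^2\nu_E$. Lemma 1 therefore gives

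$$
\langle D^2\rangle_E=\frac{c_0\kappa^2E}{8x^4}+O(Ex^{-5}),\qquad
c_0=\int_0^{1/2}\frac{rH^2}{y^2}\,dy=\int_0^1\frac{H^2}{y^2}\,dy-\int_0^1\frac{H^2}{y}\,dy .
$$

Expanding $H^2$ into standard logarithmic integrals gives $4\zeta(2)-2\zeta(3)$ and $2\zeta(3)-\zeta(2)$ for the last two integrals.

Uniformly for $E'\le E$, we have $\langle D^2\rangle_{E'}=c_0\kappa^2E'/(8x^4)+o(E/x^4)$. By Lemma 2(c) with $g(\alpha)=\alpha$, the quantity $\mathbb E\sum D_j^2$ equals the right side of (7). Also $\mathbb E\sum\bar D_j^2=O(xE)$ and $\|\sum\bar D_j\|=O(Ex^{-5/2})$. Splitting off the martingale $\sum(D_j-\bar D_j)$ shows that the last term in

$$
V(E)=\mathbb E\sum V(\omega_j-G)+\mathrm{Var}\Big[\sum D_j-h(E_{\rm f})\Big]
\tag{9}
$$

also equals the right side of (7).

Let $M(E)=\sup_{E'\le E}V(E')(1+|\ln E'|)^4/E'^2$. By Lemma 2(b), the first term of (9) is at most $CM(E)E^2x^{-5}$. Hence $M\le C'+M/2$ for large $E$, so $M$ is bounded. This proves (7), and also

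$$
\Big\|\sum[\xi_j-\Phi(\omega_j)]\Big\|=O(Ex^{-5/2}).
\tag{10}
$$

Now let $\kappa=0$. Fix a large $x_1$ and put $\varpi(x)=x^2e^{3\min(x,x_1)/4}$, continued as a constant for $x<1$. By Lemma 3, $M_1=\operatorname{ess\,sup}\varpi|u'|$ is finite. For $x'\le x$ we have $\varpi(x)/\varpi(x')\le Ce^{4(x-x')/5}$. The shell sums and integrals in the proof of Lemma 3 therefore still converge when $x^{-p}$ is replaced by $M_1/\varpi$. With constants independent of $x_1$, they give

$$
\langle D\rangle_E,\quad\frac{m-h}{E},\quad J'-u\;=\;O\!\left(\frac{1+M_1}{\varpi}\right).
$$

Integrating the second identity of (6) from infinity gives the same bound for $u$. The first identity then gives $\varpi|u'|\le C(1+M_1)/x$. Hence $M_1$ is bounded independently of $x_1$.

Letting $x_1\to\infty$, we find that $u$, $\langle D\rangle_E$ and $(m-h)/E$ are $O(E^{-3/4})$. Thus $D=O(\omega^{1/4})$ and $\langle D^2\rangle_E=O(1)$, so the last term of (9) is $O(E)$.

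Finally, let $M_2(E)=\sup_{E'\le E}V(E')/E'$. Since $\langle\omega\mathbf 1_{\omega>A}\rangle_E\to\frac12$, the first term of (9) is at most $(C+\frac23M_2)E$ for large $E$. So $M_2$ is bounded. ∎

The case $\kappa\ne0$ can be realized with every loss function.

**Proposition.** *Fix $f$ and $G$. For $T>\max(2a_0,\,2G,\,a_1-G)$, the coefficient $\kappa$ is strictly decreasing in $T$. It vanishes for at most one such cutoff.*

*Proof.* Take $T<T'$ in this range. For both cutoffs $\Phi=\mathbf 1_{\omega>G}$ on $\omega\le a_1$, so $w$ is the same. Raising the cutoff only removes collisions, so $m_T\ge m_{T'}$. The inequality is strict on $(T,T']$, where $m_{T'}=0$ and a loss above $E/2>G$ has positive probability.

As $b>0$ beyond $a_1$, we get $J_T-J_{T'}\ge c>0$ for large $x$. Hence $u_T-u_{T'}\ge c/\beta$. By Lemma 3, this forces $\kappa_T>\kappa_{T'}$. ∎

### Distribution of the yield

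**Theorem 2.** *Let $\kappa\ne0$, $\ell=\ln(2x)$ and $\Delta=\kappa E\ell/(4x^{5/2})$. Then $(N-m)/\Delta+\ell/2$ converges in distribution to the law with characteristic function $e^{\Psi}$, where*

$$
\Psi(\theta)=\int_0^\infty\big(e^{i\theta z}-1-i\theta z\mathbf 1_{z\le1}\big)\frac{dz}{z^2}.
$$

*Up to a shift, this is Landau's distribution.*

*Proof.* Put $Y=D/\Delta$. By (4), (10) and Lemma 3, $(N-m)/\Delta$ differs from $\sum Y_j$ by $O(1/\ell)$ in norm. Fix $\theta$, and write $z=2x\omega/E$ and $\chi(E')=E\langle e^{i\theta Y}-1\rangle_{E'}$. Then

$$
\chi(E')=E\big\langle e^{i\theta Y}-1-i\theta Y\mathbf 1_{z\le1}\big\rangle_{E'}-i\theta E\langle Y\mathbf 1_{z>1}\rangle_{E'}+i\theta E\langle Y\rangle_{E'}.
\tag{11}
$$

Let $E'\ge\sqrt E$. The last term is $O(1/\ell)$ by Lemma 3. Losses below $\sqrt{E'}$ add $O(E^{3/2}/\Delta^2)=o(1)$ to the first term. For the other losses, (8) and Lemma 1 give

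$$
|Y|\le Cz\,[1+\ln_+(1/z)],\qquad E\,\nu_{E'}\,d\omega/B(E')\le C\,dz/z^2,\qquad z\le2x .
\tag{12}
$$

In particular, $\chi(E')=O(\ell)$.

Now let $E'=\alpha E$ with $\ell^{-2}\le\alpha\le1$, so that $y=\omega/E'=z/(2x\alpha)$. Apart from the negligible strip of Lemma 1, the same formulas give

$$
Y=\frac z\ell\,\frac{H(y)}y+O\Big(\frac{z(1+\ln^2y)}x\Big),\qquad
\frac{E\,\nu_{E'}\,d\omega}{B(E')}=r(y)\,\frac{dz}{z^2}\,[1+O(\ell/x)].
$$

For fixed $z$, $Y\to z$ uniformly in $\alpha$. By (12) and dominated convergence, the first term of (11) tends to $\Psi(\theta)$.

For the second term, use $rH/y^2=(1-\ln y)/y+O(1+|\ln y|)$. It gives

$$
E\langle Y\mathbf 1_{z>1}\rangle_{E'}=\frac1\ell\int_{1/(2x\alpha)}^{1/2}\frac{rH}{y^2}\,dy+o(1)=\frac\ell2+1+\ln\alpha+o(1).
$$

We sum $\chi(E_j)\bar\omega_j/E$ along the track. By Lemma 2(a), energies between $\sqrt E$ and $E/\ell^2$ contribute $O(1/\ell)$ in mean. Lower energies contribute $O(\sqrt E/|\Delta|)$, because $|D|\le C\omega$. For the rest, apply Lemma 2(c) to a constant and to $g(\alpha)=1+\ln\max(\alpha,\ell^{-2})$, whose integral tends to zero. The result is

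$$
\sum\chi(E_j)\,\bar\omega_j/E+i\theta\ell/2\to\Psi(\theta)\quad\text{in probability.}
$$

The sum has at most $E/a_0$ terms, each $O(x/|\Delta|)$, so the sum of their squared moduli tends to zero. Hence the product $\Pi=\prod_j\mathbb E[e^{i\theta Y_j}\mid E_j]$ satisfies $e^{i\theta\ell/2}\Pi\to e^\Psi$ in probability.

We finish by the principle of conditioning [16]. The partial products $\Pi_k$ are predictable and have nonincreasing modulus. Stop the martingale $\exp(i\theta\sum_{j\le k}Y_j)/\Pi_k$ just before $|\Pi_k|$ falls below $|e^\Psi|/2$. It is then bounded and has mean 1, and the probability of stopping tends to zero. Therefore $\mathbb E\exp[i\theta(\sum Y_j+\ell/2)]\to e^\Psi$. ∎

The width $|\Delta|$ is smaller than the standard deviation in (7). The variance comes from rare collisions that transfer a finite fraction of the primary energy.

### Ionization rates

Before the cascade is complete, such collisions have a much larger effect, whatever the value of $\kappa$. Two electrons that share an energy spend it sooner than one. Define

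$$
\tau=\frac{E^{3/2}}{3\gamma x},\qquad q_z(\alpha)=(\alpha^{3/2}-z)_+^{2/3},\qquad d(y,z)=q_z(1)-q_z(1-y)-q_z(y).
$$

We have $d\ge0$, because $q_z(\alpha)/\alpha$ is nondecreasing. Also $d\le Cy$ when $z$ stays away from 1.

**Theorem 3.** *Fix $0<s<1$ and let $t=s\tau$. Then $\mathbb EN(t)/(wE)\to n(s)=1-(1-s)^{2/3}$. For every integer $p\ge2$,*

$$
\mathbb E[N(t)-\mathbb EN(t)]^p\sim\frac{(wE)^p}{\ln E}\,v_p(s),
$$

$$
v_p(s)=\frac13\int_0^sd\sigma\,(1-\sigma)^{2p/3-1}\int_0^{1/2}\frac{r(y)}{y^2}\,d\Big(y,\frac{s-\sigma}{1-\sigma}\Big)^pdy>0 .
\tag{13}
$$

*In particular, the Fano factor at time $t$ is asymptotic to $m(E)\,v_2(s)/[n(s)\ln E]$.*

*Proof.* Let $K_t$ be the sum of $m$ over the electrons present at time $t$. Then $N(t)+K_t$ is the conditional mean of $N$ given the history up to $t$. Theorem 1 gives

$$
\|N(t)+K_t-m(E)\|=O(E/x^2).
\tag{14}
$$

It therefore suffices to study the bounded variable $X=[h(E(1-s)^{2/3})-K_t]/E$.

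Fix $0<\epsilon<\frac12$. Call a collision of the primary *hard* if it removes more than a fraction $\epsilon$ of its energy. Constants below are independent of $\epsilon$ unless marked, and $E$ is large given $\epsilon$.

*(i) The primary, with hard collisions switched off.* Let $\varphi_\sigma=(E_{\rm prim}(\sigma\tau)/E)^{3/2}$, and let $\sigma_*$ be the first time at which $\varphi<(1-s)/2$. Before $\sigma_*$, Lemma 1 shows that the drift of $\varphi$ is

$$
-\frac{1}{2x}\int_{\omega\le\epsilon E_{\rm prim}}\omega\,\nu_{E_{\rm prim}}+O(1/x)=-1+O_\epsilon(1/x).
$$

Its jumps accumulate variance at a rate at most $C\epsilon/x$. Doob's inequality gives

$$
\mathbb E\sup_{\sigma\le\min(s,\sigma_*)}(\varphi_\sigma-1+\sigma)^2\le C\epsilon/x,\qquad P(\sigma_*\le s)\le C\epsilon/x.
\tag{15}
$$

*(ii) Its secondaries.* Consider the subcascade created by a loss $\omega$. Every collision in it lowers the total energy of the followed electrons by at least $\min(a_0,G)$. By (2), the mean of this energy decays at a relative rate of at least $c\,\omega^{-3/2}$. At age $t'$, the subcascade thus contributes at most $\omega/G$ to $K$, and at most $(\omega/G)\exp(-ct'\omega^{-3/2})$ on average.

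Sum these contributions over the collisions of the primary before $\min(s,\sigma_*)\tau$. The compensator of this sum is at most

$$
CE^{-1/2}\Big[x+\int_A^E\min(\tau,\omega^{3/2})\frac{d\omega}\omega\Big]=O\Big(\frac{E\ln x}x\Big).
$$

The compensated sum has variance at most $\mathbb E\sum\omega_j^2/G^2\le C\epsilon E^2/x$. Now use (15), Lemma 3 and the Lipschitz continuity of $h$. They give $\mathbb EX^2\le C\epsilon/x$ when hard collisions are switched off.

*(iii) Law of large numbers.* The true process agrees with this modified one until its first hard collision. Before $\sigma_*$, hard collisions with energy fraction $y$ occur, per unit $\sigma$, at the rate

$$
\frac{r(y)\,dy}{3x\,\varphi_\sigma\,y^2}\,[1+o(1)],\qquad\epsilon<y\le\tfrac12 ,
\tag{16}
$$

plus $O(1/E)$ from the strip. Their total probability is $O_\epsilon(1/x)$. Hence $K_t/E\to w(1-s)^{2/3}$ in mean, uniformly for $s$ away from 1, which proves the statement about $\mathbb EN(t)$.

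Since $\mathbb EK_t$ is nonincreasing in $t$, the limit is zero for $s\ge1$. Rescaling, a cascade started at energy $\alpha E$ satisfies

$$
K_{\sigma\tau}/E\to w\,q_\sigma(\alpha)
\tag{17}
$$

in mean, uniformly for $\alpha\le1$ away from zero and $0\le\sigma\le1$.

*(iv) The first hard collision.* Suppose that it occurs at $(\sigma,y)$, before $\min(s,\sigma_*)$. By (15), the two outgoing energies are $(1-y)(1-\sigma)^{2/3}E$ and $y(1-\sigma)^{2/3}E$, up to $o(E)$ in probability. By (ii), earlier secondaries contribute $o(E)$ to $K_t$. Applying (17) to both electrons gives

$$
X\to w(1-\sigma)^{2/3}\,d\Big(y,\frac{s-\sigma}{1-\sigma}\Big).
$$

Integrate $X^p$ against (16) and use bounded convergence. This event contributes $w^p$ times the expression (13), with the $y$ integral starting at $\epsilon$, to the limit of $x\,\mathbb EX^p$. By (ii), its complement contributes at most $C\epsilon$. Letting $\epsilon\to0$ gives $x\,\mathbb EX^p\to w^pv_p(s)$.

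The same decomposition gives $|\mathbb EX|\le\sqrt{C\epsilon/x}+O_\epsilon(1/x)$, so $\mathbb EX=o(x^{-1/2})$. By (14), the variable $[N(t)-\mathbb EN(t)]/E$ differs from $X$ by $o(x^{-1/2})$ in norm. Both variables are bounded and have norm $O(x^{-1/2})$. Their $p$-th moments therefore differ by $o(1/x)$. ∎

A simple bound shows the size of the effect. Let $s\le2^{-3/2}$, so that $z=(s-\sigma)/(1-\sigma)\le2^{-3/2}$. For $y\le z^{2/3}$ we have $q_z(y)=0$, and $q_z'\ge1$ on $(1-y,1)$. Thus $d\ge y$. Using $r\ge3/4$ in (13) gives

$$
v_2(s)\ge\frac14\int_0^s(s-\sigma)^{2/3}d\sigma=\frac3{20}\,s^{5/3}.
\tag{18}
$$

### Water and ice

The functions $n$ and $v_p$ contain no material parameter. At leading order, the gap and the optical spectrum enter Theorem 3 only through the amplitude $w$, and the density only through $\tau$. Once these two scales are removed, water and ice have the same moments during the cascade. With the densities used in [2], 0.9965 and 0.9197 g/cm³, the time scale in ice is 8.4% longer.

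The following figures are leading-order estimates, not rigorous bounds at finite energy. For liquid water, $\gamma\approx1.3\times10^3$ eV$^{3/2}$/fs. Take an 8 keV photoelectron and the 25 eV per ionization implied by [2], so that $m\approx320$. At $s=1/3$, equation (18) gives $v_2/n\ge0.10$. This corresponds to a Fano factor of at least about 4, at about 7 fs. Replacing $x\approx9$ by the Bethe logarithm, about 5, is equivalent at leading order and changes these figures to about 7 and 13 fs. Either way, the count during a femtosecond pulse should be far noisier than the sub-Poissonian value of [6] suggests.

The effect on the completed cascade is much smaller. Let $\eta=|\kappa|/(2wx^{3/2})$ be the leading relative change of $m/E$ per unit of $\ln E$. Then (7) is a relative variance $c_0\eta^2/(4x)$. For $\eta=1\%$ this is of order $10^{-5}$, well below the ordinary Fano term at 8 keV. This is consistent with the practical success of a constant Fano factor.

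## 5. Conclusion

We have extended the average ionization count of the cascade model of [2] to its fluctuations at high energy. During the cascade the count is super-Poissonian for every admissible loss function, and all its central moments follow the universal formula (13). For the completed cascade, the Fano factor is bounded exactly when $\kappa=0$. Otherwise the variance is given by (7) and the limit law is Landau's.

Three limitations remain. The theorems are asymptotic, so they neither confirm nor correct the values 20 and 25 at the oxygen Auger energy. We have not evaluated $\kappa$ for the full measured spectra of water and ice at realistic cutoffs; Theorem 3 does not depend on it. Finally, relativistic corrections would have to be included at the energies where (7) overtakes the ordinary Fano term. The result of most direct use for free-electron laser experiments is therefore the time-resolved law for photoelectron cascades.
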